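# Sharp stability of the largest small polygons, uniformly in the number of sides

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a polygon with $n\ge5$ sides and diameter at most one, whose area is within $\delta$ of the maximum, lies within Hausdorff distance $O(\sqrt\delta)$ of the maximizer. The constant is independent of $n$. We also control its sides and vertices, and all three estimates have optimal order in both $\delta$ and $n$. The weakest eigenvalue of the constrained Hessian is asymptotic to $-10\pi^3/n^3$. Finally, we prove for every even $n\geq 6$ the damped oscillation of angles observed by Bingane and Mossinghoff.

## 1. Introduction

A polygon is *small* if its diameter is at most one. Let $|P|$ denote area, let $A_n$ be the largest area of a small $n$-gon, and put $\delta=\delta(P)=A_n-|P|$.

### Previous results

Reinhardt [R] proved that for odd $n$ the regular polygon is the only maximizer. The cases $n=6,8$ were solved in [G] and [AHMX]. Foster and Szabó [FS] found the diameter graph of a maximizer for every even $n\ge6$. The strongest results known to us for even $n$ are the following.

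* Trela [T1] proved that the maximizer is unique for every even $n\ge8$. This result is qualitative.
* Ayala Hoffmann and López Gutiérrez [AL] used interval arithmetic to certify positive multipliers, a negative definite reduced Hessian, and a quadratic loss of area for even $6\le n\le64$. Their estimate is local, with a radius and a constant computed for each $n$.
* Bingane and Mossinghoff [BM] observed numerically a damped oscillation of the angles between consecutive diameters. Assuming the results of [T1], Trela [T2] obtained an asymptotic expansion of $A_n$ and determined these angles up to errors $O(n^{-3})$.

For odd $n$, stability estimates can be deduced from Reinhardt's perimeter bound and quantitative polygonal isoperimetry, such as [IN] or the uniform Hausdorff estimate in [PS]. For even $n$ that argument loses a term of order $n^{-3}$, which is precisely the scale at which different diameter graphs compete.

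### New results

Throughout, a *convex $n$-gon* has $n$ distinct extreme points $x_k$, labelled counterclockwise, and sides $e_k=x_k-x_{k-1}$. For two such polygons define a metric $d$ by
$$
d(P,Q)^2=d_H(P,Q)^2+\frac1n\sum_k|e_k(P)-e_k(Q)|^2+\frac1{n^2}\max_k|x_k(P)-x_k(Q)|^2,
$$
where $d_H$ is Hausdorff distance. Let $P^*=P_n^*$ be a largest small $n$-gon.

**Theorem 1.** *There is an absolute constant $K$ such that the following hold for every $n\ge5$.*

*(i) For every convex small $n$-gon $P$ there is a labelled congruent copy $Q$ of $P_n^*$ with*
$$d(P,Q)^2\le K\,(A_n-|P|).$$
*The bound $d_H(P,Q)^2\le K(A_n-|P|)$ holds for every simple small $n$-gon.*

*(ii) There are convex small $n$-gons with arbitrarily small $\delta>0$ for which each of the three terms of $d(P,Q)^2$ is at least $\delta/K$, for every such $Q$.*

The uniqueness theorem of [T1] is the case $\delta=0$ of (i). For $n=4$ even uniqueness fails. We do not compute $K$.

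Let $\mathcal M$ be the manifold of $n$-gons near $P^*$ in which all $n$ diameters of $P^*$ keep length one. Let $\lambda_n$ be the least eigenvalue of the Hessian of $\delta|_{\mathcal M}$ at $P^*$, on the tangent vectors orthogonal in $\mathbb R^{2n}$ to rigid motions. Thus $-\lambda_n$ is the largest reduced eigenvalue in the sense of [AL].

**Theorem 2.** *For every $n\ge5$, we have $\lambda_n>0$, and the Lagrange multipliers of all diameters of $P_n^*$ are at least $1/(Kn)$. Moreover,*
$$\lim_{n\to\infty}n^3\lambda_n=10\pi^3 .$$

For even $n$, let $v_0,\dots,v_{n-2}$ be the cycle of diameters of $P^*$, with the pendant diameter attached at $v_0$. Let $2\theta_0$ be the angle of the cycle at $v_0$, and $\theta_k$ its angle at $v_k$ for $k\ne0$.

**Theorem 3.** *For every even $n\ge6$, the angles $\theta_0,\dots,\theta_{n/2-1}$ satisfy*
$$\theta_0<\theta_2<\theta_4<\cdots<\theta_5<\theta_3<\theta_1 .$$

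The main tool is an exact area identity, valid for every convex polygon, that contains a freely chosen sequence (§2). One choice of this sequence gives a concave majorant of the area that is sharp at $P^*$ (§4). Another, obtained by halving the perimeter, shows that every near-maximizer falls within the range of that majorant (§6). No computer calculation is used.

### Results used

We use two published theorems.

* **[R]** A convex small $n$-gon has perimeter at most $2n\sin\frac\pi{2n}$. For odd $n$ the regular polygon is the unique area maximizer, with area $\frac n2(\sin\frac\pi n-\tan\frac\pi{2n})$.
* **[FS]** For even $n\ge6$, the diameter graph of a maximizer is an $(n-1)$-cycle with one pendant edge.

Maximizers exist and are convex $n$-gons of diameter one. This standard fact follows by taking convex hulls and noting that the midpoint of a side can be pushed slightly outward without violating smallness.

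For even $n$, adding a pendant diameter along a bisector of the regular $(n-1)$-gon gains area $\sin\theta(1-\cos\theta)$, where $\theta=\pi/(2n-2)$. Hence
$$
A_n\ge\frac\pi4-\frac{5\pi^3}{48n^2}-\frac{c_n\pi^3}{48n^3}-O(n^{-4}),\qquad c_n=\begin{cases}0&n\text{ odd},\\7&n\text{ even}.\end{cases}\tag{1}
$$
Constants in $O$, $\lesssim$ and $\asymp$ are absolute, and $o(1)$ refers to $n\to\infty$. We identify the plane with $\mathbb C$.

## 2. Sweeps and an area identity

A *sweep* of a convex $n$-gon is a sequence $(y_j,z_j)_{j\in\mathbb Z}$ of pairs of distinct vertices, called chords, with two properties:

* $(y_{j+n},z_{j+n})=(z_j,y_j)$.
* In step $j$, from chord $j-1$ to chord $j$, one endpoint moves to the next vertex counterclockwise. The other endpoint, the *pivot* $w_j$, stays fixed.

In $n$ steps every side is traversed once and the chord turns through $\pi$. Put $\varepsilon_j=1$ if $z$ moves in step $j$, and $\varepsilon_j=-1$ otherwise. Write
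$$
z_j-y_j=\ell_ju_j,\qquad u_j=e^{i\varphi_j},\qquad \tfrac12(y_j+z_j)=(p_j+iq_j)u_j,
$$
$$
a_j=\varphi_j-\varphi_{j-1}\in(0,\pi),\qquad t_j=\tan\frac{a_j}2,\qquad \rho_j=1-\ell_j,\qquad \tau_j=\frac{\varepsilon_j-\varepsilon_{j+1}}2 .
$$
The sequences $a,t,\ell,w$ have period $n$. The sequences $\varepsilon,\tau,u,p,q$ are *antiperiodic*: they change sign under $j\mapsto j+n$. Sums and norms are taken over $n$ consecutive indices. Put $\Delta_jg=g_j-g_{j-1}$ and $S_jg=g_j+g_{j-1}$.

We have $w_{j+1}-w_j=\tau_j\ell_ju_j$. Since $w_j$ lies on chords $j-1$ and $j$,
$$
\begin{aligned}
w_j\cdot u_j&=p_j-\tfrac12\varepsilon_j\ell_j=\frac{q_{j-1}-q_j\cos a_j}{\sin a_j},\\
w_j\cdot u_{j-1}&=p_{j-1}-\tfrac12\varepsilon_j\ell_{j-1}=\frac{q_{j-1}\cos a_j-q_j}{\sin a_j}.
\end{aligned}\tag{2}
$$
Consequently
$$
\begin{gathered}
\Delta_jp=\tfrac12\varepsilon_j\Delta_j\ell+t_jS_jq,\qquad
\Delta_jq=t_j\bigl(\tfrac12\varepsilon_jS_j\ell-S_jp\bigr),\\
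|w_j|^2=\tfrac14(1+t_j^2)\bigl((\Delta_jq/t_j)^2+(S_jq)^2\bigr).
\end{gathered}\tag{3}
$$

For a real antiperiodic sequence $g$, define
$$
W(g)=\sum_j\frac{(g_{j-1}^2+g_j^2)\cos a_j-2g_{j-1}g_j}{\sin a_j}
=\frac12\sum_j\Bigl(\frac{(\Delta_jg)^2}{t_j}-t_j(S_jg)^2\Bigr),
$$
$$
m_j(g)=\tfrac12(\sin a_j+\ell_{j+1}\sin a_{j+1})-2\tau_jg_j,
$$
and
$$
\begin{aligned}
\mathcal G(a,g)&=\frac12\sum_j\sin a_j-2\sum_j\tau_jg_j+W(g)\\
&=\frac12\sum_j\Bigl(\sin a_j-t_j+\frac{(t_j-\varepsilon_j\Delta_jg)^2}{t_j}-t_j(S_jg)^2\Bigr).
\end{aligned}\tag{4}
$$
The last equality uses $2\sum\tau_jg_j=\sum\varepsilon_j\Delta_jg$.

**Lemma 4.** *For every sweep and every antiperiodic $g$,*
$$
|P|=\mathcal G(a,g)-\sum_j\rho_jm_j(g)-W(g-q).\tag{5}
$$
*Moreover $W\ge0$, and for a suitable choice of origin, $\|g-q\|_\infty^2\lesssim W(g-q)$.*

*Proof.* In the shoelace formula for $2|P|$, the side traversed in step $j$ contributes
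$$\ell_{j-1}\ell_j\sin a_j+\varepsilon_j\Delta_j(y\times z).$$
Since $y_j\times z_j=-\ell_jq_j$, summation gives
$$|P|=\tfrac12\sum\ell_{j-1}\ell_j\sin a_j-\sum\tau_j\ell_jq_j.$$
By (2), the bilinear form of $W$ satisfies
$$W(q,g)=\sum g_j(w_{j+1}-w_j)\cdot u_j=\sum\tau_j\ell_jg_j.$$
Hence $\sum\tau_j\ell_jq_j=W(q)=W(g-q)-W(g)+2\sum\tau_j\ell_jg_j$. Substituting $1-\ell_{j-1}\ell_j=\rho_j+\rho_{j-1}\ell_j$ gives (5).

Let $f(\varphi_j)=g_j$, with $f''+f=0$ between consecutive nodes. Then $f(\varphi+\pi)=-f(\varphi)$ and $W(g)=\int_0^\pi(f'^2-f^2)$. Only odd frequencies occur in $f$, so $W(g)\gtrsim\|f-f_1\|_\infty^2$, where $f_1$ is the first harmonic of $f$. Apply this to $g-q$, and note that moving the origin changes $q$ by an arbitrary first harmonic. ∎

Suppose that $\ell\equiv1$. Lemma 4 and (3) show that at $g=q$,
$$
\mathcal G=|P|,\qquad \partial_g\mathcal G=0,\qquad \partial_{a_j}\mathcal G=\tfrac12\cos a_j-|w_j|^2.\tag{6}
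$$
Locally, and up to translation, the sweeps with $\ell\equiv1$ and given signs are parametrized by the $\varphi_j$ subject to $\sum\tau_ju_j=0$. This constraint has rank two, because distinct chords are not parallel. Its linearization is
$$\sum\tau_ju_j\,d\varphi_j=-\sum w_j\,da_j=0.\tag{7}$$

## 3. The maximizer

Let $n\ge5$. By [R] and [FS], $P^*$ has exactly $n$ diameters. Order them by direction. Their endpoints are the support points in the corresponding directions, so they advance monotonically, through $n$ sides in total during a half-turn. The diameters therefore form a sweep with $\ell\equiv1$.

In this sweep $\tau_j=0$ only at the pendant diameter. Also $a_j<\pi/3$, since the diameter graph has no triangle. The area is stationary on $\mathcal M$. By (6) and (7), $\frac12\cos a_j-|w_j|^2$ is therefore an affine function of $w_j$. After moving the origin,
$$|w_j|^2=\tfrac12\cos a_j-C\qquad\text{for all }j.\tag{8}$$
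This origin is Trela's center. Put
$$\mu_j=m_j(q),\qquad \kappa_j=\varepsilon_j\Delta_jq/t_j=1-\varepsilon_jS_jp.$$

**Proposition 5.** *The maximizer is unique up to rigid motion, and has the following properties.*

*(a) If $\tau_j\neq0$ then $\tau_jq_j>0$. If $\tau_j=0$ then $q_j=0$ and $\kappa_j=\kappa_{j+1}$. All $\kappa_j$ are positive.*

*(b) $a_j\asymp1/n$ and $\mu_j\gtrsim1/n$.*

*(c) $q_j=O(n^{-1})$, $p_j=O(n^{-2})$, $\kappa_j=1+O(n^{-2})$, $C=\frac14+O(n^{-2})$, and $C>-\frac12$.*

For odd $n$ this is immediate from $a_j=\pi/n$, $p_j=0$ and $\tau_jq_j=t_j/2$. So let $n=2M+2$ with $M\ge2$. Steps 1 and 2 below are a shortened version of the argument of [T1], and they also cover $n=6$. Steps 3 and 4 are new.

The successive distinct pivots are the $v_k$, with $k$ taken modulo $2M+1$. By (8), the two steps with pivot $v_0$ have the same angle $\theta_0$, and
$$U_k:=|v_k|^2=\tfrac12\cos\theta_k-C .$$
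Put $\gamma_0=2\theta_0$ and $\gamma_k=\theta_k$ for $k\ne0$.

Let $h_k=\tau_jq_j$ be the signed height of the origin over the chord $j$ joining $v_k$ to $v_{k+1}$. The foot of this height is at distance $\frac12(1+U_k-U_{k+1})\in(\frac38,\frac58)$ from $v_k$. Let $\alpha_k,\beta_k\in(-\frac\pi2,\frac\pi2)$ be the angles of the triangle $0v_kv_{k+1}$ at $v_k$ and $v_{k+1}$, taken with the sign of $h_k$. Then $\gamma_k=\beta_{k-1}+\alpha_k$.

### Step 1: the heights are positive

Suppose $h_k\le0$. Then $\beta_{k-1}=\gamma_k+|\alpha_k|$, and the cosine law gives
$$
\tfrac12(1-\cos\theta_{k+1})\ge U_{k-1}-U_{k+1}=2|v_k|(\cos\alpha_k-\cos\beta_{k-1})\ge\tfrac34(1-\cos\theta_k).
$$
Thus $\theta_{k+1}>\theta_k$. The same argument at $v_{k+1}$ gives $\theta_k>\theta_{k+1}$, a contradiction.

### Step 2: uniqueness and symmetry

Let $\alpha(U,V)=\arccos\frac{1+U-V}{2\sqrt U}$, and regard $\theta_k=\arccos 2(U_k+C)$ as a function of $(C,U)$. The data of any maximizer give a zero of the map
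$$
(C,U)\longmapsto\Bigl(\pi-\sum\gamma_k,\ \bigl(\alpha(U_k,U_{k-1})+\alpha(U_k,U_{k+1})-\gamma_k\bigr)_k\Bigr)
$$
on the convex domain
$$U_k>0,\qquad \tfrac12<2(U_k+C)<1,\qquad \sqrt{U_k}+\sqrt{U_{k+1}}>1.$$

Consider one triangle, with sides $\sqrt U,\sqrt V,1$. Let $h$ be its height over the unit side, and let the foot divide that side into parts $A,B\in(\frac38,\frac58)$. Put $b=\frac12(1-U-V)=AB-h^2$, so that $UV=b^2+h^2$. Then $\alpha_U=b/(2hU)$ and $\alpha_V=1/(2h)$.

Let $\zeta,\xi,\xi'$ be variations of $C,U,V$, and let $\theta,\theta'$ be the angles belonging to $U,V$. The quadratic form of the Jacobian of our map is at least the sum, over all triangles, of
$$
\frac1{2h}\Bigl(\frac{b\xi^2}U+2\xi\xi'+\frac{b\xi'^2}V\Bigr)+\frac{(\xi+\zeta)^2}{\sin\theta}+\frac{(\xi'+\zeta)^2}{\sin\theta'}.\tag{9}
$$
Since $\theta,\theta'<\pi/3$, the product of (9) with $2h$ is at least
$$\frac{b\xi^2}U+2\xi\xi'+\frac{b\xi'^2}V+\frac{2h}{\sqrt3}(\xi-\xi')^2.$$
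This binary form has the value $(AB+h^2)/(UV)>0$ at $(1,1)$. Its determinant is
$$\frac h{UV}\Bigl(\frac2{\sqrt3}(AB+h^2)-h\Bigr)>0,$$
because $AB+h^2\ge2h\sqrt{15/64}$. So (9) is positive definite, and the map is injective.

The angles determine the polygon, which proves uniqueness. The reversed sequence $(U_{-k})$ is also a zero, so $U_{-k}=U_k$. Thus $\alpha_0=\theta_0$, the origin lies on the pendant diameter, and (a) follows. Also $\theta_0+\dots+\theta_M=\pi/2$.

### Step 3: proof of Theorem 3

Fix $C$ and put $F(U,V)=\alpha(U,V)-\frac12\arccos2(U+C)$. Then
$$F(U_k,U_{k-1})+F(U_k,U_{k+1})=0\quad(k\ne0),\qquad F(U_0,U_1)=\theta_0/2.$$
We have $U_{M+1}=U_M$, and $F$ is strictly increasing in $V$. If $U_{M-1}=U_M$, the first equations would force all $U_k$ to be equal and $F(U_0,U_1)=0$. Hence $U_{M-1}\ne U_M$.

Fix $s\in\{1,2\}$, and put
$$\xi_k=U_k-U_{k+s},\qquad f_k^\pm=F(U_k,U_{k\pm1})-F(U_{k+s},U_{k+s\pm1}).$$
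Then $f_k^-=-f_k^+$ for $1\le k\le M-1$. The Jacobian of $(F(U,V),F(V,U))$ is the matrix of (9) with $\zeta=0$. Integrating it along a segment gives
$$(f_k^+,f_{k+1}^-)^T=H_k(\xi_k,\xi_{k+1})^T,$$
where $H_k$ is symmetric and positive definite with positive entries. In particular,
$$\xi_kf_k^++\xi_{k+1}f_{k+1}^->0\quad\text{unless }\xi_k=\xi_{k+1}=0.\tag{10}$$

For both values of $s$ we have $\xi_{M-1}=U_{M-1}-U_M\neq0$. If $s=1$, then $\xi_M=0$. If $s=2$, then $\xi_M=-\xi_{M-1}$ and $f_M^-=-f_{M-1}^+$. In either case (10) gives $\xi_{M-1}f_{M-1}^+>0$.

Suppose $\xi_{k+1}f_{k+1}^+>0$, where $0\le k\le M-2$. The second row of $H_k$ shows that $\xi_k\xi_{k+1}<0$, and then (10) gives $\xi_kf_k^+>0$. By downward induction, $U_k-U_{k+1}$ and $U_k-U_{k+2}$ have the same nonzero sign for $0\le k\le M-1$, and this sign alternates.

It remains to find the sign at $k=0$. Suppose $U_0<U_1$ and $U_0<U_2$. Then $\alpha_1>\beta_0$, so $\theta_1>2\beta_0$. But $\tan\beta_0\ge\frac35\tan\theta_0$, so $\beta_0\ge\frac35\theta_0$. Hence $\theta_1>\theta_0$, contradicting $U_0<U_1$. This proves Theorem 3. ∎

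### Step 4: the multipliers

Write $\mu(k)=\frac12(\sin\theta_k+\sin\theta_{k+1})-2h_k$ for the value of $\mu$ on $v_kv_{k+1}$, and put
$$T(a,b,c)=\cos b-\cos(a+b)-1+\cos c.$$
For $k\ne0$ we have
$$|v_k|\cos\beta_{k-1}=|v_k|\cos\alpha_k\cos\theta_k+h_k\sin\theta_k.$$
Inserting the positions of the two feet gives the first of the following formulas, and the second is its mirror image:
$$
2\mu(k)\sin\theta_k=T(\theta_{k+1},\theta_k,\theta_{k-1}),\qquad
2\mu(k-1)\sin\theta_k=T(\theta_{k-1},\theta_k,\theta_{k+1}).\tag{11}
$$
Likewise, $\alpha_0=\theta_0$ gives
$$2\mu(0)\cos\theta_0=\sin(\theta_0+\theta_1)-2\sin\theta_0.\tag{12}$$
For angles in $(0,\pi/3)$ with $c\le b\le2a$,
$$T(a,b,c)\ge T(b/2,b,b)=(2\cos b-1)\bigl(1-\cos\tfrac b2\bigr)>0.\tag{13}$$

*First, $\theta_1<2\theta_2$.* Since $\theta_3\le\theta_1$, formula (11) at $v_2$ gives
$$2\mu(1)\sin\theta_2\ge4\sin\tfrac{\theta_1}2\sin\tfrac{\theta_2}2\cos\tfrac{\theta_1+\theta_2}2.$$
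Hence $\mu(1)\ge2^{-1/2}\sin(\theta_1/2)$. If $\theta_2\le\theta_1/2$, formula (11) at $v_1$ would give
$$\mu(1)\le\frac{\sin(\theta_1/4)\sin(5\theta_1/4)}{\sin\theta_1}\le\tfrac54\sin\tfrac{\theta_1}4<0.65\sin\tfrac{\theta_1}2,$$
a contradiction. By Theorem 3, $\theta_1/2<\theta_k\le\theta_1$ for all $k\ne0$.

*The chords with $1\le k<M$, and $k=M$ when $M$ is odd.* Apply (11) and (13) at the endpoint of odd index.

*The chord $k=M$ when $M$ is even.* Put $b=\theta_M<c=\theta_{M-1}$. We claim that $c<3b/2$. Otherwise $1-\cos b\le\frac23(1-\cos c)\le(1-\cos c)\cos b$, so $T(c,b,b)\ge\sin b\sin c$. Formula (11) at $v_M$ then gives $2\mu(M-1)\ge\sin c$. Formula (11) at $v_{M-1}$ now yields
$$\sin c\,(\sin c-\sin b)\le(1-\cos b)\cos c .$$
Since $\sin c-\sin b\ge\frac b2\cos c$, we obtain $\sin c\le b\le2c/3$, which is false. This proves the claim. As $b<\pi/4$, it follows that
$$2\mu(M)\sin b\ge T(b,b,\tfrac32b)=\sin\tfrac{3b}2\,\bigl(2\sin\tfrac b2-\tan\tfrac{3b}4\bigr)>0.$$
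The last factor is positive because it is concave, vanishes at $0$, and is positive at $\pi/4$.

*The chord $k=0$.* If $\theta_1\le2\theta_0$, use (11) and (13) at $v_1$. Otherwise (12) gives $2\mu(0)\cos\theta_0\ge\sin\theta_0(1-4\sin^2\theta_0)>0$, because $\theta_0<\pi/6$.

*The pendant diameter.* Here $\mu=\sin\theta_0$.

Now $T(\theta_0,\theta_1,\theta_2)>0$ implies $\theta_0\theta_1\gtrsim\theta_2^2$. So all angles are comparable, and $a_j\asymp1/n$. The bounds above then give $\mu_j\gtrsim1/n$ for large $n$, and positivity covers the finitely many other $n$. This proves (b).

Since $\mu_j>0$, we have $|q_j|<\frac12$ and $q_j=O(1/n)$. On a cycle chord, $|p_j|=\frac12|U_k-U_{k+1}|=O(n^{-2})$, and (3) extends this bound to the pendant diameter. Finally $|w_j|^2<(\frac58)^2+(\frac12)^2<\frac34$. Together with (8), these facts give (c). ∎

## 4. A concave majorant

From now on the sweep data of $P^*$ carry a star, while $C,\kappa_j,\mu_j$ always refer to $P^*$. For $t\in(0,\infty)^n$, put $a_j=2\arctan t_j$, and let $g=g(t)$ be the unique antiperiodic solution of
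$$\Delta_jg=\varepsilon_j\kappa_jt_j,$$
with the signs of $P^*$. Then $g$ is linear in $t$, and $g(t^*)=q^*$. Define
$$G(t)=\mathcal G(a,g(t))+C\Bigl(\pi-\sum a_j\Bigr).$$
By (6) and (8), $G(t^*)=A_n$ and $\nabla G(t^*)=0$. The identity
$$\Delta_jg\,(S_jg)^2=\tfrac43\Delta_j(g^3)-\tfrac13(\Delta_jg)^3\tag{14}$$
and summation by parts give
$$
G(t)=C\pi+\sum_j\psi_j(t_j)-\frac23\sum_j\Bigl(\frac1{\kappa_j}+\frac1{\kappa_{j+1}}\Bigr)(\tau_jg_j)^3,\tag{15}
$$
where
$$
\psi_j(t)=\frac t{1+t^2}-2C\arctan t-\Bigl(\kappa_j-\frac{\kappa_j^2}2\Bigr)t+\frac{\kappa_j^2t^3}6 .
$$
The cubic term at the pendant diameter vanishes because $\kappa_j=\kappa_{j+1}$ there.

With $\chi=1/(1+t^2)$, we have
$$\psi_j''(t)/t=2\chi^2-8\chi^3+4C\chi^2+\kappa_j^2 .$$
At $t=t_j^*$, equations (3) and (8) give $\kappa_j^2\le\chi(4\chi-2-4C)$. Since $C>-\frac12$ and $\chi>\frac34$,
$$\psi_j''(t_j^*)/t_j^*\le4\chi^2(1-2\chi)<0.$$
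By Proposition 5(a), **the Hessian of $G$ at $t^*$ is negative definite for every $n\ge5$.**

For $t=O(1/n)$, Proposition 5(c) gives $\psi_j''(t)=-(4+O(n^{-2}))t$. Subtract from each term of (15) its tangent at $t^*$, and use
$$x^3-h^3-3h^2(x-h)=(x-h)^2(x+2h).$$
For large $n$ this gives
$$
A_n-G(t)\gtrsim\frac1n\bigl(\|t-t^*\|_2^2+\|g-q^*\|_2^2\bigr),\tag{16}
$$
provided that $t_j\lesssim1/n$ for all $j$ and $\tau_jg_j\gtrsim1/n$ whenever $\tau_j\neq0$. The pendant coordinate of $g-q^*$ is controlled by its neighbour and by $t-t^*$.

If a small polygon $P$ has a sweep with the signs of $P^*$, then (5) becomes
$$\delta=A_n-G(t)+\sum\rho_jm_j(g)+W(g-q).\tag{17}$$
Differentiating at $P^*$ shows that the $\mu_j$ are the Lagrange multipliers of the constraints $\ell_j\le1$. We will use (17) to bound
$$D=\frac1n\bigl(\|t-t^*\|_2^2+\|g-q^*\|_2^2+\|\rho\|_1\bigr)+W(g-q).$$

**Lemma 6.** *If $D\lesssim\delta\le n^{-3}$, then $d(P,P^*)^2\lesssim\delta$ after a rigid motion of $P$.*

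*Proof.* Choose the origin for $P$ as in Lemma 4, and rotate so that $\sum(\varphi_j-\varphi_j^*)=0$. Then
$$
\|a-a^*\|_2+\|q-q^*\|_2\lesssim\sqrt{n\delta},\qquad \|\varphi-\varphi^*\|_\infty\lesssim n\sqrt\delta,\qquad\|\rho\|_1\lesssim n\delta\le\sqrt\delta .
$$
In particular $t_j,q_j=O(1/n)$. Antiperiodicity and (3) give
$$\|p-p^*\|_\infty\lesssim\|\rho\|_1+\tfrac1n\bigl(\|t-t^*\|_1+\|q-q^*\|_1\bigr)\lesssim\sqrt\delta .$$
The vertex reached in step $j$ is $(p_j+\frac12\varepsilon_j\ell_j+iq_j)u_j$. Therefore $\max|x_k-x_k^*|\lesssim n\sqrt\delta$, and also
$$\|x-x^*\|_2\le\tfrac12\|\varphi-\varphi^*\|_2+O(\sqrt{n\delta}).\tag{18}$$
The side traversed in step $j$ is $\varepsilon_j\Delta_j(\ell u)$. It differs from the corresponding side of $P^*$ by
$$O\bigl(\rho_{j-1}+\rho_j+|a_j-a_j^*|+n^{-1}|\varphi_j-\varphi_j^*|\bigr).$$
Hence $\sum|e_k-e_k^*|^2\lesssim n\delta$.

For bounded $n$, the vertex estimate gives $d_H\lesssim\sqrt\delta$. For large $n$, corresponding vertices have polar radii differing by $O(\sqrt\delta)$ and polar angles differing by $O(n\sqrt\delta)$. The radii of $P^*$ are $\frac12+O(n^{-2})$, and both polygons have angular gaps $O(1/n)$.

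If $\delta\ge n^{-4}$, both support functions therefore equal $\frac12+O(\sqrt\delta)$. If $\delta\le n^{-4}$, the support point of either polygon in a given direction has polar angle within $O(1/n)$ of that direction. The projection of the corresponding vertex of the other polygon then differs by $O(\sqrt\delta+n^{-1}\cdot n\sqrt\delta)$. In both cases $d_H\lesssim\sqrt\delta$. ∎

## 5. A coarse estimate

We adapt Hurwitz's Fourier proof of the isoperimetric inequality. Let $P$ be a convex small $n$-gon with $|P|\ge\frac12$, perimeter $L=2\pi R$ and side lengths $s_k$. Then $R\asymp1$. Parametrize its boundary by arclength as $X(\sigma)$, with $X(0)=x_0$. Put
$$E=\delta+n^{-3},\qquad \bar s=L/n,\qquad \nu(\sigma)=e^{i\sigma/R}.$$
On closed curves $f=\sum\hat f_l\nu^l$, consider the quadratic form
$$I(f)=\frac R2\int_0^L|f'|^2-\frac12\int_0^L f\times f'=\pi\sum_l l(l-1)|\hat f_l|^2 .$$
We have $I(X)=L^2/(4\pi)-|P|$.

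Let $Y$ agree with $X$ at the vertices and have the form $c+c'\nu(\sigma)$ on each side. It replaces side $k$ by a circular arc of angle $s_k/R\le\pi$ and radius $s_k/(2\sin\frac{s_k}{2R})$. Computing the energy and the segment area of each arc gives
$$I(X)-I(Y)=\sum_k\frac{Rs_k}2\Bigl(1-\frac{s_k}{2R}\cot\frac{s_k}{2R}\Bigr)\ge\frac\pi{12L}\sum_ks_k^3 .$$
Consequently
$$|P|\le L^2\Bigl(\frac1{4\pi}-\frac\pi{12n^2}\Bigr)-\frac\pi{12L}\sum_k(s_k-\bar s)^2(s_k+2\bar s)-I(Y).$$
By Reinhardt's perimeter bound, the first term is at most $\frac\pi4-\frac{5\pi^3}{48n^2}+O(n^{-4})$. Comparison with (1) yields
$$\sum(s_k-\bar s)^2(s_k+2\bar s)+I(Y)\lesssim E,\qquad R=\tfrac12+O(E+n^{-2}).$$
In particular $\sum(s_k-\bar s)^2\lesssim nE$ and $\max s_k\lesssim E^{1/3}$. After a rigid motion,
$$
Y=r\nu+Z,\qquad \|Z\|_\infty^2+\int|Z'|^2\lesssim E,\qquad\|X-Y\|_\infty\lesssim E^{2/3},\tag{19}
$$
where $r\ge0$ and $\hat Z_0=\hat Z_1=0$. The signed area of $Y$ equals both $\pi r^2+O(E)$ and $|P|+O(\sum s_k^3)$. Hence $r=\frac12+O(E+n^{-2})$.

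Let $Q_0$ be the regular polygon with vertices $\frac12e^{2\pi ik/n}$. By (19), $d_H(P,Q_0)\lesssim\sqrt E$. The arclength parameter of $x_k$ is $k\bar s+O(n\sqrt E)$, so corresponding vertices differ by $O(n\sqrt E)$. Corresponding sides differ by $O(|s_k-\bar s|+\sqrt E)$. Thus $d(P,Q_0)^2\lesssim E$. Applying this also to $P^*$, we obtain, after a rigid motion,
$$d(P,P^*)^2\lesssim\delta+n^{-3}.\tag{20}$$
This estimate is trivial if $|P|<\frac12$.

## 6. Proof of Theorem 1(i)

The following proposition removes the term $n^{-3}$ from (20).

**Proposition 7.** *There are absolute constants $\eta\in(0,\frac12]$ and $n_0$ with the following property. If $n\ge n_0$ and $P$ is a convex small $n$-gon with $\delta\le\eta n^{-3}$, then $P$ has a sweep with the signs of $P^*$ for which $D\lesssim\delta$.*

*Proof.* We use §5 with $E\asymp n^{-3}$. The implied constants below do not depend on $\eta$.

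**Step 1: chords that halve the perimeter are almost diameters.** All sides have length $O(1/n)$. By (19) and Cauchy–Schwarz,
$$X(\sigma')-X(\sigma)=(\sigma'-\sigma)\,i\nu(\sigma)+O(n^{-2})\qquad\text{if }|\sigma'-\sigma|\lesssim1/n.\tag{21}$$
Take $\sigma'=\sigma\pm1/n$. By convexity, a side containing $X(\sigma)$ has direction $i\nu(\sigma)+O(1/n)$.

Consider
$$f(\sigma)=1-\bigl(Y(\sigma)-Y(\sigma+L/2)\bigr)\cdot\nu(\sigma).$$
Its mean is $1-2r=O(n^{-2})$, and $\int f'^2\lesssim n^{-3}$. Since $P$ is small, $f\ge-O(n^{-2})$. Hence $\int|f|\lesssim n^{-2}$. Averaging over an interval of length $n^{-1/3}$ gives
$$\max f\lesssim n^{1/3}n^{-2}+n^{-1/6}n^{-3/2}\lesssim n^{-5/3}.\tag{22}$$

**Step 2: the sweep.** As $\sigma$ increases, let $z$ be the vertex nearest in arclength to $X(\sigma)$, and let $y$ be the vertex nearest to $X(\sigma+L/2)$. If both change at the same moment, make the two moves in either order, consistently over periods. This defines a sweep. Let $s_j$ now denote the length of the side traversed in step $j$.

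By (19), (21) and (22), we have $0\le\rho_j\lesssim n^{-5/3}$, and that side makes an angle $\frac\pi2+O(1/n)$ with $u_j$. The sine law gives
$$a_j=s_j\bigl(1+O(n^{-5/3})\bigr).$$

Using lifted arclength parameters, define
$$g_j^0=\tfrac12\bigl(\sigma(z_j)+L/2-\sigma(y_j)\bigr).$$
This sequence is antiperiodic, and $\Delta_jg^0=\varepsilon_js_j/2$. Its key property is
$$2\tau_jg_j^0\le\tfrac12(s_j+s_{j+1}).$$
Indeed, if $\tau_j=1$, chord $j$ appears at time $\sigma(z_j)-s_j/2$ and disappears at time $\sigma(y_j)+s_{j+1}/2-L/2$, which cannot be earlier. The case $\tau_j=-1$ follows by antiperiodicity, and the case $\tau_j=0$ is trivial.

Thus $m_j(g^0)\ge-O(n^{-8/3})$, and Lemma 4 gives
$$|P|\le\mathcal G(a,g^0)+O(n^{-10/3}).$$

Call an antiperiodic $g$ *admissible* if $\varepsilon_j\Delta_jg=t_j(1+O(n^{-5/3}))$. The sequence $g^0$ is admissible. For admissible $g$, (4) gives
$$\mathcal G(a,g)=\frac\pi4-\frac5{48}\sum a_j^3-\frac12\sum t_j(S_jg)^2+O(n^{-10/3}).\tag{23}$$
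Since $\sum a_j^3\ge\pi^3/n^2$, comparison with (1) shows that $\sum t_j(S_jg^0)^2\lesssim n^{-3}$. Any two admissible sequences differ uniformly by $O(n^{-5/3})$. By (23) and Cauchy–Schwarz,
$$|P|\le\mathcal G(a,g)+O(n^{-19/6})\qquad\text{for every admissible }g.\tag{24}$$

**Step 3: the signs.** Take the admissible $g$ with $\Delta_jg=\varepsilon_ja_j/2$. Rescale by putting $\hat a_j=na_j/\pi$ and $\hat g_j=4ng_j/\pi$. By (1), (23) and (24), for large $n$,
$$
\mathcal E:=5\sum(\hat a_j^3-1)+\frac34\sum\hat a_j(S_j\hat g)^2\le c_n+\frac{48\eta}{\pi^3}+o(1)<c_n+1.\tag{25}
$$
(Related cubic energies, for the diameter graph of $P^*$, appear in [BM] and [T2].)

Divide the steps cyclically into maximal *runs* of equal sign. For a run of length $l$, let $\xi$ be the sum of its $\hat a_j$. The values of $\tau\hat g$ on its two bounding chords have sum $2\xi$, so we write them as $\xi\pm\zeta$. By (14) and $\sum(\hat a_j-1)=0$, the energy $\mathcal E$ is the sum over all runs of
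$$
4\sum_{\text{run}}\hat a_j^3+\xi^3+3\xi\zeta^2-15\xi+10l\ \ge\ \Bigl(1+\frac4{l^2}\Bigr)\xi^3+3\xi\zeta^2-15\xi+10l.\tag{26}
$$
For $B>0$ we have $\min_{\xi\ge0}(B\xi^3-15\xi)=-10\sqrt{5/B}$. Hence a run contributes at least $0$ if $l=1$, more than $4$ if $l=2$, and more than $11$ if $l\ge3$.

By (25), all runs have length one, except possibly a single run of length two. The number of runs is odd, because $\varepsilon$ is antiperiodic. So the exceptional run occurs exactly when $n$ is even. After an index shift, the signs are those of $P^*$.

Next let $\epsilon>0$ be a small absolute constant, and suppose that $\tau_j\ne0$ and $\tau_j\hat g_j\le\epsilon$. On both adjacent runs, $\zeta^2\ge\xi^2-2\epsilon\xi$ and $\xi=O(1)$. By (26), each of them contributes at least
$$10l-10\sqrt{5/(4+4l^{-2})}-O(\epsilon).$$
This exceeds $2$ for $l=1$ and exceeds $9$ for $l=2$. Hence $\mathcal E>4$ for odd $n$ and $\mathcal E>8$ for even $n$, contradicting (25). Therefore $\tau_jg_j\gtrsim1/n$ whenever $\tau_j\ne0$. For large $n$ the same holds for every admissible sequence.

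**Step 4: removing the error term.** The sequence $g=g(t)$ of §4 is admissible by Proposition 5(c). So (16) applies, and together with (24) it gives
$$\|t-t^*\|_2^2+\|g-q^*\|_2^2\lesssim(\eta+o(1))\,n^{-2}.$$
Hence $|m_j(g)-\mu_j|\lesssim(\sqrt\eta+o(1))/n$. By Proposition 5(b), we can fix $\eta$ small and $n_0$ large so that $m_j(g)\gtrsim1/n$ for all $j$. The exact identity (17) and inequality (16) now give $\delta\gtrsim D$. ∎

**Completion of the proof.** Let $n\ge n_0$ and let $P$ be convex. If $\delta\ge\eta n^{-3}$, use (20). Otherwise use Proposition 7 and Lemma 6.

Now fix one of the finitely many $n$ with $5\le n<n_0$. By compactness and uniqueness, a convex $P$ with sufficiently small $\delta$ has its vertices close to those of $P^*$, after a rigid motion and relabelling. Give $P$ the corresponding sweep. The Hessian of $G$ at $t^*$ is negative definite, and $m_j(g)$ is close to $\mu_j>0$. So (17) gives $\delta\gtrsim D$, and Lemma 6 applies. If $\delta$ is bounded below, the claim is trivial.

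Finally, let $P$ be simple, with convex hull $\hat P$. The hull is a limit of convex small $n$-gons, so it satisfies the Hausdorff estimate. We may assume $|P|\ge\frac12$. If $x\in\hat P$ is at distance $h$ from $P$, then the interior of $x+h(\hat P-x)$ lies in $\hat P\setminus P$. Thus $h^2|\hat P|\le\delta$, and $d_H(P,\hat P)^2\le2\delta$. ∎

## 7. The weakest eigenvalue and sharpness

### Proof of Theorem 2

The multiplier bound is Proposition 5(b), and $\lambda_n>0$ follows from Theorem 1(i). It remains to find the limit.

We drop the stars. Dots denote derivatives at $P^*$ along a curve in $\mathcal M$. Let $V$ be the component of the vertex velocity orthogonal to rigid motions. Put $\omega_j=\dot\varphi_j$, so that $\dot a_j=\Delta_j\omega$. Then $\lambda_n=\min\ddot\delta/\|V\|_2^2$.

Applying (23) and (1) to $A_n=\mathcal G(a,q)$ gives
$$\sum(a_j-\pi/n)^2+\sum(S_jq)^2\lesssim n^{-2}.$$
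Hence $\|Sq\|_1\lesssim n^{-1/2}$. Moreover, all but $o(n)$ indices are *good*, meaning that, uniformly, $a_j\sim\pi/n$ and $|q_{j-1}|,|q_j|\sim\pi/(4n)$.

**Lower bound.** By (17) and (15),
$$\ddot\delta\ge(4-o(1))\sum_j\bigl(t_j\dot t_j^2+|q_{j-1}|\dot g_{j-1}^2+|q_j|\dot g_j^2\bigr).$$
Here $|\Delta_j\dot g|=\kappa_j|\dot t_j|=(\frac12+o(1))|\dot a_j|$. Therefore
$$\ddot\delta\ge(1-o(1))\frac{5\pi}{8n}\sum_{j\text{ good}}\dot a_j^2,\qquad \ddot\delta\gtrsim\frac1n\|\dot a\|_2^2.$$
Normalize $\sum\omega_j=0$. Split $\Delta\omega$ into its restrictions to the good and the remaining indices, and subtract from each part its mean. The second part has $\ell^1$ norm $o(\sqrt n)\|\dot a\|_2$, so it contributes $o(n)\|\dot a\|_2$ to $\|\omega\|_2$. To the first part apply the discrete Wirtinger inequality $\|f\|_2\le\|\Delta f\|_2/(2\sin\frac\pi n)$, valid for periodic $f$ of mean zero. We obtain
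$$\|\omega\|_2^2\le(1+o(1))\frac{2n^3}{5\pi^3}\,\ddot\delta.$$
By (18), $\|V\|_2\le\frac12\|\omega\|_2+O\bigl((n\ddot\delta)^{1/2}\bigr)$. Thus $\lambda_n\ge(10-o(1))\pi^3/n^3$.

**Upper bound.** Take $\varphi_0=0$. For a fixed smooth function $f$, sampled at the points $\varphi_j$, the trapezoidal rule gives
$$2\Delta_j(qf')=\Delta_jq\,S_jf'+S_jq\,\Delta_jf'=\varepsilon_j\Delta_jf+O\bigl(n^{-3}+n^{-1}|S_jq|\bigr).$$
Hence, for $0\le j\le n$,
$$\sum_{l=1}^j\varepsilon_l\Delta_lf=2q_jf'(\varphi_j)-2q_0f'(0)+O(n^{-3/2}).\tag{27}$$

Let $\Omega(\varphi)=\cos2\varphi$. With $f=\Omega e^{i\varphi}$ and $j=n$, (27) gives $\sum\tau_j\Omega(\varphi_j)u_j=O(n^{-3/2})$. The linear map $b\mapsto\sum_{\tau_j\ne0}(b\cdot u_j)u_j$ has an inverse of norm $O(1/n)$. So there is a vector $b=O(n^{-5/2})$ such that
$$\omega_j=\Omega(\varphi_j)+\tau_j\,b\cdot u_j$$
satisfies (7). Take a curve in $\mathcal M$ with these angular velocities.

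The midpoints $(p_j+iq_j)u_j$ have increments $\frac12\varepsilon_j\Delta_ju$. By (27), after adding a translation, their velocities are $q_j(i\Omega'-\Omega)(\varphi_j)\,u_j+O(n^{-3/2})$. Therefore
$$\dot p_j=O(n^{-3/2}),\qquad \dot q_j=q_j\Omega'(\varphi_j)+O(n^{-3/2}),\qquad \dot a_j=a_j\Omega'(\varphi_j)+O(n^{-2}).$$
By (3), $\|\Delta\dot p\|_1=\|\dot t\,Sq+t\,S\dot q\|_1\lesssim n^{-3/2}$. By (27) with $f=\Omega$, the partial sums of $\varepsilon_j\dot a_j$ are $O(1/n)$. Summation by parts gives $\sum\varepsilon_j\dot a_j\dot p_j=O(n^{-5/2})$.

Differentiate the first variation (6), using (8) and $|w_j|^2=(p_j-\varepsilon_j/2)^2+q_j^2$. This gives
$$
\begin{aligned}
\ddot\delta&=\sum_j\dot a_j\bigl(\tfrac12\dot a_j\sin a_j+(2p_j-\varepsilon_j)\dot p_j+2q_j\dot q_j\bigr)\\
&=\Bigl(\frac12+\frac18\Bigr)\frac{\pi^2}{n^2}\int_0^\pi\Omega'^2+o(n^{-2})=\frac{5\pi^3+o(1)}{4n^2}.
\end{aligned}
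$$
For some constant $c$, the values of $V$ at the two ends of chord $j$ differ by a vector of length $|\omega_j-c|$. Each vertex lies on at most two cycle chords, so
$$4\|V\|_2^2\ge\sum_{\tau_j\ne0}(\omega_j-c)^2\ge\bigl(\tfrac12-o(1)\bigr)n.$$
Thus $\lambda_n\le(10+o(1))\pi^3/n^3$. ∎

### Proof of Theorem 1(ii)

Let $P$ approach $P^*$ along a curve in $\mathcal M$ tangent to an eigenvector for $\lambda_n$. Let $\operatorname{dist}(P)$ be the minimum of $\|x(P)-x(Q)\|_2$ over all labelled copies $Q$ of $P^*$. By Theorem 2, $\lambda_n\lesssim n^{-3}$ for all $n\ge5$. So, close to $P^*$,
$$0<\delta\lesssim n^{-3}\operatorname{dist}(P)^2.$$
For every $Q$ we have
$$\operatorname{dist}(P)^2\le n\max_k|x_k(P)-x_k(Q)|^2,\qquad \operatorname{dist}(P)^2\le n^2\sum_k|e_k(P)-e_k(Q)|^2.$$
The second inequality follows by translating $Q$ so that one pair of corresponding vertices coincides. This settles the vertex and side terms.

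For the Hausdorff term, let $Q$ minimize $d_H(P,Q)$. By Proposition 5(b), every normal cone of $Q$ has angle $\gtrsim1/n$. If $P$ is close enough to $P^*$, then for every direction in the middle half of such a cone, the support points of $P$ and $Q$ are corresponding vertices. Hence $|x_k(P)-x_k(Q)|\lesssim n\,d_H(P,Q)$. It follows that $\operatorname{dist}(P)^2\lesssim n^3d_H(P,Q)^2$, and so $\delta\lesssim d_H(P,Q)^2$. ∎

## References

[AHMX] C. Audet, P. Hansen, F. Messine, J. Xiong, *The largest small octagon*, J. Combin. Theory Ser. A 98 (2002).

[AL] J. Ayala Hoffmann, J. López Gutiérrez, *Area stability for largest small polygons*, arXiv:2611.29185.

[BM] C. Bingane, M. J. Mossinghoff, *Small polygons with large area*, arXiv:2204.04547.

[FS] J. Foster, T. Szabó, *Diameter graphs of polygons and the proof of a conjecture of Graham*, J. Combin. Theory Ser. A 114 (2007).

[G] R. L. Graham, *The largest small hexagon*, J. Combin. Theory Ser. A 18 (1975).

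[IN] E. Indrei, L. Nurbekyan, *On the stability of the polygonal isoperimetric inequality*, arXiv:1402.4460.

[PS] *The Pólya–Szegő inequalities for polygons*, arXiv:2611.22305.

[R] K. Reinhardt, *Extremale Polygone gegebenen Durchmessers*, Jahresber. Deutsch. Math.-Verein. 31 (1922).

[T1] D. Trela, *Maximum-area small polygons of even order*, arXiv:2608.15666.

[T2] D. Trela, *Boundary layers and finite-section asymptotics for small polygons*, arXiv:2608.16691.
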